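\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\SURE}{\mathrm{SURE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\title{A Short Proof of the Prediction Risk Bound\\ for the Horseshoe Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the finite sample risk bound of Bhadra et al.\ (2019) for the
horseshoe regression follows from one integration by parts and three moments of
the normal distribution. The argument lowers their bound on the risk of a null
component from $1.75\sigma^2$ to $(199/144)\sigma^2<1.39\sigma^2$. It also
covers non-orthogonal designs and data-dependent choices of the global
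parameter, provided the product of this parameter and the relevant singular
value is at most one. We recover the advantage of the horseshoe over ridge
regression for sparse, large signals. We also show that a companion claim, that
tuning by Stein's unbiased risk estimate never increases the risk, is false.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider prediction in the Gaussian linear model
\begin{equation}\label{eq:model}
y=X\beta+\epsilon,\qquad \epsilon\sim\Nor(0,\sigma^2 I_n),
\end{equation}
where $X$ is a fixed $n\times p$ matrix of rank $n$. If $y^*$ is an independent
copy of $y$, the prediction risk of an estimate $\tilde\beta$ is
\begin{equation}\label{eq:risk}
R=\E\,\|y^*-X\tilde\beta\|^2,
\end{equation}
with $\beta$ held fixed. This risk is a sum of $n$ components, one for each
singular direction of $X$, and least squares pays $2\sigma^2$ in each. The main
theorem of \citet[Theorem~5.1]{bhadra2019} says that, when the singular values
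and the global shrinkage parameter all equal one, the horseshoe regression pays
at most $1.75\sigma^2$ in each direction whose true coefficient is
zero.\footnote{We follow the numbering of arXiv:1605.04796.} Our purpose is to
give a short proof of this theorem, in the stronger form of
Theorem~\ref{th:main} below.

\subsection{Connections with the existing proof}

\citet{bhadra2019} write the risk as the expectation of Stein's unbiased risk
estimate, or SURE \citep{stein1981}, and express SURE through moments of a
compound confluent hypergeometric distribution. They then divide the sample
space into three regions. The first is handled by a convexity argument involving
third and fourth central moments, the second by monotonicity and numerically
evaluated integrals, and the third by a separate theorem on large observations.
The three bounds are then integrated numerically. We know of no other published
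proof.

We use none of these steps. At a null component the estimation error is the
estimate itself, so an upper bound on the shrinkage factor is enough. One
quadratic bound serves on the whole real line.

\subsection{Other work on the risk of the horseshoe}

The horseshoe prior is due to \citet{carvalho2010}. Its use in regression, in
the coordinates of \citet{frank1993}, is due to \citet{polson2012a}. Integration
by parts in the mixing variable is a standard device for Bayes shrinkage rules
\citep[see, e.g.,][]{fourdrinier1998}. The closest precedent for our argument is
Proposition~1 of \citet{polson2012b}, where it gives a formula for computing the
risk. In dimension one and for the half-Cauchy prior, their identity is the
case $\theta=1$ of Equation~\eqref{eq:parts}, after a change of variable. What
we add is the observation that this identity, with $u(1-u)\le 1/4$, yields the
risk bound at once.

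Pointwise bounds on the shrinkage factor also underlie the treatment of null
coordinates by \citet{vanderpas2014} and \citet{ghosh2017}, and
\citet{han2026} gives the exact asymptotics of the null risk. These results
concern a global parameter tending to zero. When $\theta=1$, the shrinkage
factor is a multiple of a ratio of contiguous Kummer functions, and bounds for
such ratios are discussed by \citet{segura2024}. Our proofs do not rely on any of these results.

\subsection{Outline of main contributions}

Section~\ref{sec:post} writes the horseshoe estimate as a one-dimensional
integral. Section~\ref{sec:risk} states the risk bound, whose complete proof
consists of Section~\ref{sec:post} and Appendix~\ref{app:main}. The remaining
results concern the two conclusions that \citet{bhadra2019} draw from their
theorem. The comparison with ridge regression is proved in
Corollary~\ref{cor:ridge}. Their Corollary~5.1, on tuning by SURE, is shown in
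Section~\ref{sec:sure} to be false as stated.

\section{The horseshoe regression estimate as a posterior mean}\label{sec:post}

Take the singular value decomposition $X=UDW^T$, where $U$ is an $n\times n$
orthogonal matrix and $D=\mathrm{diag}(d_1,\dots,d_n)$ with $d_i>0$. Put
$\alpha=W^T\beta$ and $\hat\alpha=D^{-1}U^Ty$, so that the $\hat\alpha_i$ are
independent $\Nor(\alpha_i,\sigma^2d_i^{-2})$ variables. For an estimate
$\tilde\beta=W\tilde\alpha$, rotating by $U^T$ in Equation~\eqref{eq:risk} gives
\begin{equation}\label{eq:comp}
R=\sum_{i=1}^n R_i,\qquad R_i=\sigma^2+d_i^2\,\E(\tilde\alpha_i-\alpha_i)^2 .
\end{equation}
The horseshoe regression takes $\tilde\alpha$ to be the posterior mean under the
prior
\[
(\alpha_i\mid\lambda_i)\sim\Nor(0,\sigma^2\tau^2\lambda_i^2),\qquad
p(\lambda_i)=\frac{2}{\pi(1+\lambda_i^2)},\quad\lambda_i>0,
\]
independently over $i$. Here $\tau>0$ is the global parameter. A data-dependent
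value of $\tau$ is plugged into the resulting formula.

Fix $i$, and define
\[
x=\frac{d_i\hat\alpha_i}{\sigma},\qquad
\theta=\frac{1}{\tau^2d_i^2},\qquad
t=\frac{\lambda_i}{(\theta+\lambda_i^2)^{1/2}}\in(0,1).
\]
Given $t$, the posterior mean of $\alpha_i$ is $t^2\hat\alpha_i$, and the
marginal law of $x$ is $\Nor\{0,(1-t^2)^{-1}\}$. Since
$\lambda_i=\theta^{1/2}t(1-t^2)^{-1/2}$, the prior density of $t$ is
proportional to $(1-t^2)^{-1/2}h_\theta(t)$, where
\[
h_\theta(t)=\frac{1}{1+(\theta-1)t^2}.
\]
The likelihood is proportional to $(1-t^2)^{1/2}e^{x^2t^2/2}$, and the two
square roots cancel. Thus the posterior density of $t$ is proportional to
$h_\theta(t)e^{x^2t^2/2}$. Writing $\langle\cdot\rangle$ for the average under
this density, we have
\begin{equation}\label{eq:g}
\tilde\alpha_i=g_\theta(x)\,\hat\alpha_i,\qquad
g_\theta(x)=\langle t^2\rangle
=\frac{\int_0^1t^2\,h_\theta(t)\,e^{x^2t^2/2}\,dt}
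       {\int_0^1h_\theta(t)\,e^{x^2t^2/2}\,dt}.
\end{equation}
In the purely local case $\tau=d_i=1$, the function $h_\theta$ is identically
one.

\section{Prediction risk for the horseshoe and global regressions}\label{sec:risk}

Our main result is the following.

\begin{theorem}[Prediction risk for a null component]\label{th:main}
Suppose $\alpha_i=0$ and $\tau d_i\le1$, where $\tau$ may depend on the data.
Then the horseshoe regression satisfies
\[
R_i\le\frac{199}{144}\,\sigma^2<1.39\,\sigma^2 .
\]
In particular, $R_i<1.75\sigma^2$ when $D=I$ and $\tau=1$.
\end{theorem}

A proof is given in Appendix~\ref{app:main}. It shows that
$g_\theta(x)\le(4+x^2)/12$ and substitutes this into
Equation~\eqref{eq:comp}. The last sentence of the theorem is Theorem~5.1 of
\citet{bhadra2019}.

We next compare with global shrinkage. When $D=I$, ridge regression has the form
$c\hat\alpha$ for a scalar $c$, however its penalty is chosen. For large signals
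such a rule saves at most about $\sigma^2$ in total over least squares, whereas
the horseshoe saves a fixed amount on every null component.

\begin{corollary}[Comparison with ridge regression]\label{cor:ridge}
Let $D=I$, fix $\tau_0\in(0,1]$, and let $\tau\in[\tau_0,1]$ be fixed or
data-dependent. Suppose exactly $m$ of the $\alpha_i$ are zero, where $m<n$. As
the smallest nonzero $|\alpha_i|$ tends to infinity,
\[
\limsup R_{\mathrm{HS}}\le\Big(2n-\frac{89}{144}\,m\Big)\sigma^2,
\qquad
\liminf R_{\mathrm{global}}\ge(2n-1)\,\sigma^2 .
\]
Here $R_{\mathrm{HS}}$ is the risk of the horseshoe regression, and
$R_{\mathrm{global}}$ is the infimum of the risks of all estimates $c\hat\alpha$
with a data-dependent scalar $c$. Hence, if $m\ge2$ and the nonzero coefficients
are large enough, the horseshoe has smaller risk than every ridge regression.
\end{corollary}

A proof is given in Appendix~\ref{app:ridge}. The corollary applies to $\tau=1$,
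and also to a $\tau$ chosen by minimizing SURE over $[\tau_0,1]$.

\section{Tuning by Stein's unbiased risk estimate}\label{sec:sure}

For fixed $\tau$, Stein's unbiased estimate of $R_i$ is
$\SURE_i=d_i^2(\hat\alpha_i-\tilde\alpha_i)^2
+2\sigma^2\,\partial\tilde\alpha_i/\partial\hat\alpha_i$.
Differentiating Equation~\eqref{eq:g} gives
$g_\theta'(x)=x(\langle t^4\rangle-\langle t^2\rangle^2)$, and so
\begin{equation}\label{eq:sure}
\SURE_i=\sigma^2\Big\{x^2\langle1-t^2\rangle^2+2\langle t^2\rangle
+2x^2\big(\langle t^4\rangle-\langle t^2\rangle^2\big)\Big\}.
\end{equation}
This is the formula in Theorem~4.1 of \citet{bhadra2019}, whose variable $Z_i$
is $1-t^2$.

Their Corollary~5.1 asserts that, for every $\alpha$, the minimizer $\tau^*$ of
$\SURE(\tau)=\sum_i\SURE_i$ gives a risk no larger than $\tau=1$ does. The
argument equates the risk of the tuned estimate with $\E\,\SURE(\tau^*)$.
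However, SURE need not remain unbiased after it is minimized; see
\citet{tibshirani2019}. In fact the assertion itself fails. Since a minimum need
not be attained in $(0,\infty)$, we also allow $\tau=0$ and $\tau=\infty$, which
stand for the estimates $0$ and $\hat\alpha$.

\begin{proposition}[Tuning can increase the risk]\label{prop:sure}
Let $D=I$ and $n\ge1$. Let $\mathcal T\subseteq[0,\infty]$ contain $1$ and some
$\tau_0\in(0,1)$, and let $\tau^*$ be a measurable minimizer of $\SURE$ over
$\mathcal T$. Then there is an $\alpha$ at which the horseshoe regression has
strictly larger risk with $\tau=\tau^*$ than with $\tau=1$.
\end{proposition}

A proof is given in Appendix~\ref{app:sure}. It is the classical argument that a
unique Bayes rule is admissible; the admissibility of such half-Cauchy rules is
noted by \citet{polson2012b}. Corollary~\ref{cor:ridge} retains the intended
conclusion, that a tuned horseshoe can outperform a tuned ridge regression, for
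tuning over $[\tau_0,1]$.

\section{Concluding remarks}\label{sec:conc}

The proof of Theorem~\ref{th:main} uses the half-Cauchy prior only through the
monotonicity of $h_\theta$. For a general local prior $p$, the role of
$h_\theta$ is played by $(1+\tau^2d_i^2\lambda_i^2)\,p(\lambda_i)$. The same
bound therefore holds for every bounded, continuously differentiable density
for which this product is nonincreasing in $\lambda_i$. The constant $199/144$
is not sharp, although for $\tau d_i=1$ it cannot be lowered below $10/9$,
because Equation~\eqref{eq:parts} gives $g_1\ge1/3$. We have not compared ridge
regression with the horseshoe tuned by SURE over the whole of $[0,\infty]$.

\appendix
\section{Proofs}
\numberwithin{equation}{section}

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

The function $f(t)=t(1-t^2)e^{x^2t^2/2}$ is nonnegative on $[0,1]$ and vanishes
at both endpoints. For $\theta\ge1$ we have $h_\theta'\le0$, so integration by
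parts gives
\begin{equation}\label{eq:parts}
\int_0^1\big\{1-3t^2+x^2t^2(1-t^2)\big\}\,h_\theta(t)\,e^{x^2t^2/2}\,dt
=\int_0^1f'h_\theta\,dt=-\int_0^1fh_\theta'\,dt\ \ge\ 0 .
\end{equation}
Divide by $\int_0^1h_\theta(t)e^{x^2t^2/2}\,dt$ and use $t^2(1-t^2)\le1/4$. This
gives $1-3g_\theta(x)+x^2/4\ge0$, that is,
\[
0\le g_\theta(x)\le\frac{4+x^2}{12}\qquad
\text{for all } x\in\mathbb R \text{ and all } \theta\ge1 .
\]
When $\alpha_i=0$, the variable $x$ is standard normal, with $\E x^2=1$,
$\E x^4=3$ and $\E x^6=15$. By Equations~\eqref{eq:comp} and~\eqref{eq:g},
\[
\frac{R_i}{\sigma^2}=1+\E\{x^2g_\theta(x)^2\}
\le1+\frac{\E(16x^2+8x^4+x^6)}{144}
=1+\frac{16+24+15}{144}=\frac{199}{144}.\tag*{$\square$}
\]

\subsection{Proof of Corollary~\ref{cor:ridge}}\label{app:ridge}

We first treat a nonzero component of the horseshoe. Here
$1\le\theta\le\theta_0=\tau_0^{-2}$, so $\theta_0^{-1}\le h_\theta\le1$. With
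$u=1-t$ we have $u\le1-t^2\le2u$. Thus, for $|x|\ge1$,
\[
1-g_\theta(x)
=\frac{\int_0^1(1-t^2)\,h_\theta(t)\,e^{-x^2(1-t^2)/2}\,dt}
      {\int_0^1h_\theta(t)\,e^{-x^2(1-t^2)/2}\,dt}
\le\theta_0\,\frac{\int_0^\infty2u\,e^{-x^2u/2}\,du}{\int_0^1e^{-x^2u}\,du}
\le\theta_0\,\frac{8/x^4}{1/(2x^2)}=\frac{16\theta_0}{x^2}.
\]
The resulting bound is trivial for $0<|x|<1$. Hence
$|\tilde\alpha_i-\hat\alpha_i|\le\sigma\min(|x|,16\theta_0/|x|)$. The right side
is bounded and vanishes as $|x|\to\infty$. By dominated convergence,
$\E(\tilde\alpha_i-\hat\alpha_i)^2\to0$ as $|\alpha_i|\to\infty$, uniformly in
the other coefficients. Since $\E(\hat\alpha_i-\alpha_i)^2=\sigma^2$, it follows
that $R_i\to2\sigma^2$. Applying Theorem~\ref{th:main} to the $m$ null
components proves the first inequality.

For the second, put $r=\|\alpha\|/\sigma$ and decompose the noise
$(\hat\alpha-\alpha)/\sigma$ along $\alpha$ and its orthogonal complement. Let
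$\xi\sim\Nor(0,1)$ be the first coordinate, and let $Q\sim\chi^2_{n-1}$ be the
squared length of the remainder. These two variables are independent. For every
scalar $c$,
\[
\|c\hat\alpha-\alpha\|^2
\ge\|\alpha\|^2-\frac{(\alpha^T\hat\alpha)^2}{\|\hat\alpha\|^2}
=\sigma^2\,\frac{r^2Q}{(r+\xi)^2+Q}.
\]
The right side tends to $\sigma^2Q$ as $r\to\infty$. Fatou's lemma and
Equation~\eqref{eq:comp} give
$\liminf R_{\mathrm{global}}\ge n\sigma^2+(n-1)\sigma^2$. The final claim
follows from $2\cdot89/144>1$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:sure}}\label{app:sure}

If $\theta'>\theta$, the ratio $h_{\theta'}/h_\theta$ is strictly decreasing in
$t$, so it has negative covariance with $t^2$ under the posterior for $\theta$.
Therefore $g_{\theta'}(x)<g_\theta(x)$. As $0<g_\theta(x)<1$, the shrinkage
factor is strictly increasing in $\tau\in[0,\infty]$.

At $\hat\alpha=0$, Equation~\eqref{eq:sure} gives
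$\SURE(\tau)=2n\sigma^2g_\theta(0)$, and so $\SURE(\tau_0)<\SURE(1)$. By
continuity, this inequality holds for all $\hat\alpha$ in an open ball $B$ about
the origin. Thus $\tau^*\ne1$ on $B$. Writing $\tilde\alpha^*$ and
$\tilde\alpha^1$ for the estimates with $\tau=\tau^*$ and $\tau=1$, we conclude
that $\tilde\alpha^*\ne\tilde\alpha^1$ on $B\setminus\{0\}$.

Now draw $\alpha$ from the horseshoe prior with $\tau=1$, and let $\E_\Pi$ denote
expectation under the joint law of $(\alpha,\hat\alpha)$. The posterior has mean
$\tilde\alpha^1$ and finite variance. Conditioning on $\hat\alpha$ therefore
gives, for any estimate $a=a(\hat\alpha)$,
\[
\E_\Pi\|a-\alpha\|^2
=\E_\Pi\|\tilde\alpha^1-\alpha\|^2+\E_\Pi\|a-\tilde\alpha^1\|^2 .
\]
Taking $a=\hat\alpha$ shows that the first term on the right is at most
$n\sigma^2$, and hence finite. For $a=\tilde\alpha^*$ the second term is
strictly positive, because $\hat\alpha$ has a positive marginal density. So
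$\tilde\alpha^*$ has strictly larger risk than $\tilde\alpha^1$ on average over
the prior, and consequently at some $\alpha$. \hfill$\square$

\end{document}
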